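\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{conv}[lemma]{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\dist}{\mathrm d}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubset}

\begin{document}

\title[A direct proof of hierarchical hyperbolicity]{A direct proof that Artin groups of large and hyperbolic type are hierarchically hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hagen--Martin--Sisto that Artin groups of large and hyperbolic type are hierarchically hyperbolic. We write down the projections explicitly, as directions and winding numbers in the Deligne complex, and check the axioms from the fact that each projection is coarsely constant on convex sets avoiding a certain vertex or tree.
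\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Hierarchical hyperbolicity of Artin groups}
A hierarchically hyperbolic group, in the sense of Behrstock--Hagen--Sisto \cite{BHS17,BHS19}, has coordinates in a family of hyperbolic spaces which behave like the subsurface projections of Masur--Minsky \cite{MM00}. This article is about the following result of \cite{HMS24}, which covers all Artin groups of extra-large type.

\begin{theoremalph}[Hagen--Martin--Sisto]\label{thm:main}
Every Artin group of large and hyperbolic type is a hierarchically hyperbolic group.
\end{theoremalph}

The original proof goes through the combinatorial criterion of \cite{BHMS24}. It builds quasilines from quasimorphisms, uses them to blow up a commutation graph, and puts a graph structure on the maximal simplices of the result. The links are then studied using the CAT($-1$) coned-off Deligne complex of Martin--Przytycki \cite{MP22}. Mangioni \cite{Man24} repaired a gap in the construction of the quasimorphisms, and developed the blow-up into a general theory of short hierarchically hyperbolic groups.

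We use none of these tools. Our only inputs about Artin groups are van der Lek's theorem on standard parabolic subgroups, a lemma of Appel--Schupp on dihedral Artin groups, and the simple connectivity of the Deligne complex. The other inputs are textbook polyhedral geometry and Bowditch's criterion for hyperbolicity. Disconnected presentation graphs need no separate treatment.

\subsection*{Projections from directions, and strategy of proof}
In a CAT($-1$) complex, two points whose directions at $p$ are at distance at least $\pi$ are joined by a geodesic through $p$. This is already a bounded geodesic image theorem, and we arrange for every projection to satisfy a version of it.

\smallskip\noindent\textit{Step 1:} A dihedral Artin group acts explicitly on a Farey-like complex of polygons and on a quasiline. The link of a vertex $v$ of dihedral type maps to both, so the direction at $v$ provides two coordinates.

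\smallskip\noindent\textit{Step 2:} A standard tree $T$ also provides two coordinates: the closest point of $T$, and a winding number around $T$. The winding number can be defined globally because $T$ has no cycles.

\smallskip\noindent\textit{Step 3:} Each of these four coordinates is coarsely constant on convex sets that avoid its vertex or tree. The axioms follow by asking which vertices and trees a geodesic meets.

\smallskip
The domains and their relations are essentially those of \cite{HMS24}, where the CAT($0$) geometry also serves to retract onto links. Standard trees, the enlargement of the angles at vertices of dihedral type, and the use of Garside elements to move along a tree come from \cite{MP22}. The two dihedral actions are classical: they model a Hecke group acting on its tessellation and on the universal cover of the circle (compare also \cite{Bes99}). The deduction of large links from bounded geodesic image is modelled on \cite{MM00}. What we add is the winding number estimate (Proposition~\ref{prop:winding}) and the direct verification that it allows.

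\subsection*{Outline of the paper}
Section~\ref{sec:tools} states the axioms and the general tools. Section~\ref{sec:artin} sets up the Deligne complex and carries out Step~1, and Section~\ref{sec:trees} carries out Step~2. The structure is defined in Section~\ref{sec:structure}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:axioms}.

\section{Hierarchical hyperbolicity and CAT($-1$) complexes}\label{sec:tools}

\subsection{The axioms}
We use the form of the definition given by \cite[Definition 1.1, Proposition 1.11]{BHS19}; see also \cite[Section 2.2]{Rus22}.

\begin{defn}\label{def:HHG}
Let $G$ be a finitely generated group with a word metric. Suppose we are given a constant $E$ and a set $\mathfrak S$ of \textbf{domains}, with an $E$--hyperbolic geodesic space $\C U$ and a map $\pi_U\colon G\to\C U$ for each domain $U$. Suppose that $\mathfrak S$ has a partial order $\nest$ (\textbf{nesting}, written $\pnest$ when strict) and a symmetric relation $\perp$ (\textbf{orthogonality}). Domains that are neither comparable nor orthogonal are \textbf{transverse}, written $\pitchfork$. Whenever $V\pnest U$ or $V\pitchfork U$, suppose we are given a non-empty set $\rho^V_U\subset\C U$ of diameter at most $E$. Write $\dist_U$ for distance in $\C U$, omitting $\pi_U$ from the notation. Then $G$ is a \textbf{hierarchically hyperbolic group} if the following hold.
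\begin{enumerate}[(I)]
\item \textbf{(Relations.)} There is a unique maximal domain, and chains have bounded length. Orthogonal domains are incomparable, and $V\nest W\perp U$ implies $V\perp U$. If $U\nest W$ and some domains nested in $W$ are orthogonal to $U$, then they are all nested in a single \emph{container} $Q\pnest W$.
\item \textbf{(Equivariance.)} $G$ acts on $\mathfrak S$ with finitely many orbits, preserving the relations. There are isometries $g\colon\C U\to\C(gU)$, compatible with multiplication, such that $g\pi_U(h)=\pi_{gU}(gh)$ and $g\rho^V_U=\rho^{gV}_{gU}$.
\item \textbf{(Projections.)} Each $\pi_U$ is $(E,E)$--coarsely Lipschitz with $E$--dense image.
\item \textbf{(Partial realisation.)} Given pairwise orthogonal $V_i$ and points $p_i\in\C V_i$, there is $g\in G$ with $\dist_{V_i}(g,p_i)\le E$ for all $i$, and $\dist_U(g,\rho^{V_i}_U)\le E$ whenever $\rho^{V_i}_U$ is defined.
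\item \textbf{(Consistency.)} If $U\pitchfork V$, then $\min\{\dist_U(g,\rho^V_U),\dist_V(g,\rho^U_V)\}\le E$ for all $g$. If $U\nest V$, then $\dist_W(\rho^U_W,\rho^V_W)\le E$ whenever both sets are defined.
\item \textbf{(Bounded geodesic image.)} If $U\pnest W$ and $\dist_U(g,h)\ge E$, then every geodesic from $\pi_W(g)$ to $\pi_W(h)$ passes within $E$ of $\rho^U_W$.
\item \textbf{(Large links.)} Given $W,g,h$, put $N=E\dist_W(g,h)+E$. There are at most $N$ domains $V_i\pnest W$, with $\dist_W(g,\rho^{V_i}_W)\le N$, such that each $U\pnest W$ with $\dist_U(g,h)\ge E$ is nested in some $V_i$.
\item \textbf{(Uniqueness.)} If $\dist_U(g,h)\le\kappa$ for all $U$, then $\dist_G(g,h)$ is bounded in terms of $\kappa$.
\end{enumerate}
\end{defn}

\subsection{Geometric tools}
Let $Z$ be a piecewise hyperbolic CAT($-1$) complex of dimension at most $2$, with finitely many isometry types of cells. The link $\Lk(p)$ of a point is a graph of girth at least $2\pi$, which we equip with its path metric. For $x\ne p$, let $\log_px\in\Lk(p)$ be the direction of $[p,x]$. We say that $[p,x]$ \textbf{enters} the open cell containing its points just after $p$. We need three standard facts \cite[I.7, II.1--II.5]{BH99}.

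\begin{enumerate}[(F1)]
\item The map $\log_p$ is continuous, and $p\in[x,y]$ if and only if $\dist(\log_px,\log_py)\ge\pi$. In particular, a convex set avoiding $p$ has image of diameter at most $\pi$. Open balls of radius $\pi$ in $\Lk(p)$ are trees.
\item The closest-point projection $\pr_C$ to a convex subcomplex $C$ is $1$--Lipschitz. For $x\notin C$ and $p\in C$, we have $p=\pr_Cx$ if and only if $\log_px$ is at distance at least $\pi/2$ from every direction tangent to $C$.
\item For each $R$ there is $N$ such that every geodesic of length at most $R$ is a concatenation of at most $N$ segments, each contained in a cell \cite[I.7.28--I.7.30]{BH99}.
\end{enumerate}

\begin{lemma}\label{lem:finite}
Let $X\subset Z$ be bounded. Suppose that, for each open cell $\sigma$, the geodesics $[p,x]$ with $p\in\sigma$ and $x\in X$ enter only finitely many cells. Then $X$ meets only finitely many open cells.
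\end{lemma}

\begin{proof}
Fix $o\in Z$. By (F3), there is $N$ such that each $[o,x]$ with $x\in X$ consists of at most $N$ segments, each with interior in an open cell. Each segment after the first starts in a face of the cell of the previous one. By induction on $i$, there are finitely many possibilities for the cell of the $i$-th segment.
\end{proof}

\begin{prop}[{\cite[Proposition 3.1]{Bow14}}]\label{prop:guess}
Suppose that to each pair of vertices $g,h$ of a connected graph we assign a connected subgraph $\mathcal L(g,h)$ containing them. Suppose that, for some $M$, each $\mathcal L(g,h)$ lies in the $M$--neighbourhood of $\mathcal L(g,k)\cup\mathcal L(k,h)$ for all $k$, and has diameter at most $M$ when $\dist(g,h)\le1$. Then the graph is hyperbolic, and $\mathcal L(g,h)$ is at uniformly bounded Hausdorff distance from every geodesic between $g$ and $h$.
\end{prop}

\section{Artin groups and Deligne complexes}\label{sec:artin}

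\subsection{The Deligne complex and its metric}
Let $\Gamma$ be a finite simplicial graph whose edges $ab$ carry integer labels $m_{ab}$. The Artin group $A=A_\Gamma$ is generated by the vertices of $\Gamma$, with one relation $aba\cdots=bab\cdots$ for each edge, both sides having length $m_{ab}$. This element is denoted $\Delta_{ab}$; conjugation by it preserves $\{a,b\}$. By \cite{vdL83}, the subgroup $A_{ab}=\langle a,b\rangle$ is the Artin group of the edge $ab$, and contains no other standard generator.

\begin{conv}
We assume that $A$ is of \textbf{large type}, so all $m_{ab}\ge3$, and of \textbf{hyperbolic type}, so its Coxeter group is hyperbolic. In particular, no triangle of $\Gamma$ is labelled $(3,3,3)$. A bound is \textbf{uniform} if it depends only on $\Gamma$ and the metric chosen below. For points or sets $P,Q$, we write $P\approx Q$ if $P\cup Q$ has uniformly bounded diameter.
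\end{conv}

The \textbf{Deligne complex} $D$ is the realisation of the poset of cosets $\{g\}$, $g\langle a\rangle$ and $gA_{ab}$, where $ab$ ranges over the edges of $\Gamma$. It is simply connected \cite{CD95}. We regard $A$ as a set of vertices of $D$, and call the other vertices \textbf{cyclic} and \textbf{dihedral} respectively. The \textbf{chamber} $K_g$ is the union of the simplices containing $g\in A$. A point outside the subgraph spanned by the cyclic and dihedral vertices lies in exactly one chamber, and has trivial stabiliser.

We use a variant of the metric in \cite[Section 3]{MP22}. Give each edge $[g,g\langle a\rangle]$ length $\ell$. Make each triangle $(g,g\langle a\rangle,gA_{ab})$ hyperbolic, with a right angle at $g\langle a\rangle$ and angle $\alpha_{ab}$ at $gA_{ab}$. Here $\alpha_{ab}$ is slightly larger than $\pi/(2m_{ab})$, and $\pi/\alpha_{ab}\notin\Z$.

\begin{lemma}\label{lem:metric}
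If $\ell$ and all $\alpha_{ab}-\pi/(2m_{ab})$ are small enough, then $D$ is CAT($-1$). There is $\varepsilon>0$ such that, in the link of a dihedral vertex, any two vertices at distance at least $\pi$ are at distance at least $\pi+\varepsilon$.
\end{lemma}

\begin{proof}
We check that links of vertices have girth at least $2\pi$. The link of $g$ is $\Gamma$, with the edge $ab$ of length close to $\pi-\pi/m_{ab}$. For these limiting lengths, every cycle has length at least $25\pi/12$. The link of a cyclic vertex is bipartite with edges of length $\pi/2$.

The link of $v=gA_{ab}$ is the union of the arcs $I_h=(h\langle a\rangle,h,h\langle b\rangle)$ for $h\in gA_{ab}$, each made of two edges of length $\alpha_{ab}$. A word $a^{i_1}b^{j_1}\cdots a^{i_n}b^{j_n}$ with non-zero exponents and $0<n<m_{ab}$ is non-trivial \cite[Lemma 6]{AS83}. So a cycle contains at least $2m_{ab}$ arcs, and is longer than $2\pi$. Finally, distances between vertices of this link are multiples of $\alpha_{ab}$, and $\pi$ is not.
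\end{proof}

\subsection{Standard trees}
A \textbf{standard tree} \cite{MP22} is the fixed-point set $T$ of a conjugate $r$ of a standard generator. It is a convex subgraph of $D$ with only cyclic and dihedral vertices, hence a tree.

The vertex $g\langle a\rangle$ and the edges joining it to dihedral vertices have stabiliser $g\langle a\rangle g^{-1}$. By considering exponent sums, the only conjugate of a generator that fixes them is $gag^{-1}$. So they lie in exactly one standard tree, and $T$ determines $r=r_T$. By convexity, distinct standard trees are disjoint or meet in a single dihedral vertex.

\begin{defn}
A \textbf{stratum} is a dihedral vertex or a standard tree, viewed as a convex subset of $D$. Strata $v$ and $T$ are \textbf{incident} if $v\in T$. The \textbf{product region} $P_c\subset A$ of a stratum $c$ is the coset $gA_{ab}$ if $c=gA_{ab}$, and the union of the cosets $g\langle a\rangle\in T$ if $c=T$.
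\end{defn}

Each element of $P_c$ is joined to $c$ by an edge, and $c$ is covered by the chambers $K_g$ with $g\in P_c$. Incident strata have intersecting product regions.

\subsection{Two actions of a dihedral Artin group}
Fix an ordering $a,b$ of each edge of $\Gamma$, and write $m=m_{ab}$ and $\Delta=\Delta_{ab}$. Let $F$ be obtained by gluing regular hyperbolic $m$-gons with angles $\pi/4$, two along each edge, in the pattern of the $m$-regular tree. The link of each vertex is a line, so $F$ is CAT($-1$). Let $\Lambda$ be the graph with vertex set $\R$ in which distinct $s,t$ are adjacent when $|s-t|\le1$. It is quasi-isometric to $\R$.

\begin{lemma}\label{lem:dihedral}
The group $A_{ab}$ acts by isometries on $F$ and $\Lambda$, with the following properties.
\begin{enumerate}
\item The action on the edges of $F$ is transitive, and some edge $e=[p_a,p_b]$ has stabiliser $\langle\Delta\rangle$. Each $s\in\{a,b\}$ fixes $p_s$ and translates $\Lk(p_s)$ by one edge. In particular, $s$ fixes no other point of $F$.
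\item In $\Lambda$, the generator $a$ fixes $q_a=0$, the generator $b$ fixes $q_b=1/2$, and $\Delta$ acts as a non-trivial translation of $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the group $H=\langle\xi,\eta\mid\xi^2=\eta^m\rangle$, put $a=\xi^{-1}\eta$ and $b=\eta\xi^{-1}$. As $\xi^2$ is central, conjugation by $\xi$ swaps $a$ and $b$, and $ba=\eta^2\xi^{-2}$. So both alternating products of length $m$ equal $\eta^m\xi^{-m}=\xi^{2-m}$. This defines a homomorphism $A_{ab}\to H$ with $\Delta\mapsto\xi^{2-m}$.

(2) Choose an increasing homeomorphism $f$ of $\R$ that commutes with $t\mapsto t+1$ and has $f(0)=0$ and $f(1/m)=1/2$. Set $\xi(t)=t+1/2$ and $\eta(t)=f(f^{-1}(t)+1/m)$. This is an action of $H$ by increasing maps commuting with $t\mapsto t+1$, so it preserves adjacency in $\Lambda$. The element $a$ fixes $0$, its conjugate $b$ fixes $1/2$, and $\Delta$ translates by $1-m/2\ne0$.

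(1) The quotient $H/\langle\xi^2\rangle=\Z/2*\Z/m$ acts on $F$ as follows: $\eta$ rotates a polygon, taking $p_a$ to the adjacent vertex $p_b$, and $\xi$ is the half-turn about the midpoint of $e=[p_a,p_b]$. The stabiliser of $e$ is $\langle\xi\rangle$. The elements $a=\xi\eta$ and $b=\eta\xi$ act as claimed, and transitivity follows since $F$ is connected.

Every element of $A_{ab}$ can be written $w\Delta^k$ with $w$ a positive word. If $w$ is as short as possible, then its maximal alternating subwords have lengths $j_1,\dots,j_n<m$. In $\Z/2*\Z/m$, the word $w$ becomes $\eta^{j_1}\xi\eta^{j_2}\xi\cdots\xi\eta^{j_n}$, possibly with an extra $\xi$ at either end. This word is reduced, so it lies in $\langle\xi\rangle$ only if $w$ is empty. Since $\Delta$ stabilises $e$, the stabiliser of $e$ in $A_{ab}$ is $\langle\Delta\rangle$.
\end{proof}

\subsection{Links of dihedral vertices}
For $v=gA_{ab}$, let $F_v$ be the quotient of $P_v\times F$ by $(hk,z)\sim(h,kz)$ for $k\in A_{ab}$, and write $hz$ for the class of $(h,z)$. This is a copy of $F$. Define $\Lambda_v$ in the same way. By Lemma~\ref{lem:dihedral}, there are Lipschitz maps
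\[
\theta_v\colon\Lk(v)\to F_v,\qquad \phi_v\colon\Lk(v)\to\Lambda_v,
\]
which send the arc $I_h$ linearly onto $h[p_a,p_b]$ and $h[q_a,q_b]$ respectively.

\begin{lemma}\label{lem:link}
For $h\in P_v$, we have $\theta_v^{-1}(he)=\bigcup_{k\in\Z}I_{h\Delta^k}$. The vertices of $F_v$ correspond bijectively to the standard trees $T\ni v$, so that the preimage of the vertex corresponding to $T$ is the set of directions tangent to $T$.
\end{lemma}

\begin{proof}
The first claim holds because $e$ has stabiliser $\langle\Delta\rangle$, and $\langle s\rangle$ is transitive on the edges at $p_s$ for $s\in\{a,b\}$. The direction $h\langle s\rangle$ is tangent to the tree fixed by $hsh^{-1}$, and its image $hp_s$ is the only fixed point of $hsh^{-1}$ in $F_v$. So directions tangent to the same tree have the same image. Conversely, if $hp_s=h'p_{s'}$, then $h'=hs^i\Delta^k$ for some $i,k$. The generator $\Delta^ks'\Delta^{-k}$ then fixes $p_s$, so it equals $s$. Hence $h's'h'^{-1}=hsh^{-1}$.
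\end{proof}

From now on, $T$ also denotes the corresponding vertex of $F_v$.

\section{The geometry of standard trees}\label{sec:trees}

Throughout this section, $T$ is a standard tree and $\pr=\pr_T$.

\subsection{Closest-point projection}

\begin{lemma}\label{lem:contract}
If a convex set meets $T$ in at most one point, then its projection to $T$ is uniformly bounded. For all $x,y\in D$, the set $\pr[x,y]$ lies in a uniform neighbourhood of $[\pr\,x,\pr\,y]$.
\end{lemma}

\begin{proof}
Let $p=\pr\,x$ and $q=\pr\,y$, and let $v\in[p,q]$ be a dihedral vertex far from both $p$ and $q$. Either $x=p$, or the triangle $xpv$ has angle at least $\pi/2$ at $p$. By comparison with $\mathbb H^2$, we get $\dist(\log_vx,\log_vp)<\varepsilon/2$ once $\dist(p,v)$ exceeds a uniform constant. The same holds for $y$ and $q$. By Lemma~\ref{lem:metric} we have $\dist(\log_vp,\log_vq)\ge\pi+\varepsilon$, so $v\in[x,y]$ by (F1). If $\dist(p,q)$ is large, there are two such vertices $v$. This proves the first claim.

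For the second, we may therefore assume that $[x,y]\cap T$ is a non-empty segment $[x',y']$. By the first claim, $\pr[x,x']\approx x'$ and $\pr[y',y]\approx y'$. The conclusion follows since $T$ is a tree.
\end{proof}

\subsection{Winding numbers}
We first number the chambers around $T$.

\begin{lemma}\label{lem:psi}
There is a function $\psi_T\colon P_T\to\Z$, unique up to an additive constant, such that $\psi_T(r_Th)=\psi_T(h)+1$ for all $h\in P_T$, and $\psi_T(h\Delta_{ab})=\psi_T(h)$ whenever $h\langle a\rangle\in T$ and $b$ is adjacent to $a$ in $\Gamma$.
\end{lemma}

\begin{proof}
The first condition determines $\psi_T$ on each cyclic vertex of $T$, viewed as a coset, up to a constant. Consider the cosets adjacent in $T$ to a dihedral vertex $v$. The map $h\mapsto he$ sends each of them bijectively and $r_T$--equivariantly to the set of edges of $F_v$ at $T$. On these cosets, the second condition says exactly that $\psi_T(h)$ depends only on $he$. So a choice on one of them extends uniquely to all of them. As $T$ is a tree, a choice on one coset extends uniquely to $P_T$.
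\end{proof}

Fix $\psi_T$. For each dihedral $v\in T$, identify the link of $T$ in $F_v$ with $\R$, by sending the direction of $he$ to $\psi_T(h)$ and interpolating linearly. This gives a map $\log_T\colon F_v-\{T\}\to\R$. By (F1), it varies by at most $4$ on each convex set avoiding the vertex $T$.

\begin{defn}
A point $p\in T$ \textbf{sees} $x\ne p$ if $\log_px$ is not tangent to $T$, that is, if $[p,x]\cap T=\{p\}$. In that case we define $\omega_p(x)\in\R$ as follows.
\begin{itemize}
\item If $p=v$ is a dihedral vertex, then $\omega_v(x)=\log_T\theta_v(\log_vx)$.
\item Otherwise $[p,x]$ begins in a unique chamber $K_h$, we have $h\in P_T$, and $\omega_p(x)=\psi_T(h)$.
\end{itemize}
The \textbf{winding number} of $x\in D-T$ around $T$ is $\lambda_T(x)=\omega_{\pr\,x}(x)$.
\end{defn}

\begin{prop}\label{prop:winding}
If $[x,y]$ avoids $T$, then $\lambda_T(x)\approx\lambda_T(y)$. If $p\in T$ sees $x$, then $\lambda_T(x)\approx\omega_p(x)$.
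\end{prop}

\begin{proof}
For a vertex $p$ of $T$, let $N(p)$ be its open star in $T$.

\smallskip\noindent\textbf{Step 1:} \emph{Let $[x,y]$ avoid $T$. Suppose that either (a) $\pr\,x=\pr\,y=p$, or (b) $p$ is a vertex and $\pr[x,y]\subset N(p)$. Then $p$ sees $x$ and $y$, and $\omega_p(x)\approx\omega_p(y)$.}

By (F1), the path $\log_p[x,y]$ lies in the open ball of radius $\pi$ about $\log_px$, which is a tree. So it contains the geodesic $J$ from $\log_px$ to $\log_py$, and $J$ has length less than $\pi$. We claim that $J$ contains no direction tangent to $T$.

In case (a), this holds because both ends of $J$ are at distance at least $\pi/2$ from all such directions. In case (b), suppose that $z\in[x,y]$ and that $[p,z]$ starts along an edge $[p,p']$ of $T$. A geodesic running along an edge cannot leave it at an interior point, so $p'\in[p,z]$. For every $q\in N(p)$, the path $[q,p']\cup[p',z]$ is then a local geodesic, hence a geodesic. So $\pr\,z\notin N(p)$, a contradiction.

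If $p$ is not dihedral, the claim shows that $J$ points into a single chamber, so $\omega_p(x)=\omega_p(y)$. If $p=v$ is dihedral, then $\theta_v(J)$ is a concatenation of boundedly many segments avoiding the vertex $T$, and $\log_T$ varies by at most $4$ on each.

\smallskip\noindent\textbf{Step 2:} \emph{If $x\notin T$ and $q=\pr\,x$ lies in $N(p)$, then $\lambda_T(x)\approx\omega_p(x)$.}

We may assume $q\ne p$. Then $[q,x]$ enters an open triangle with vertex $p$, in some chamber $K_h$. Pick $x'\in[q,x]$ in this open triangle. Then $\lambda_T(x)=\psi_T(h)=\omega_p(x')$. Since $[x',x]$ projects to $q$, Step~1(b) gives $\omega_p(x')\approx\omega_p(x)$.

\smallskip\noindent\textbf{Step 3:} \emph{The first assertion.}

By Lemma~\ref{lem:contract}, the segment $[\pr\,x,\pr\,y]$ has uniformly bounded length. Subdivide it at the vertices and midpoints of edges, obtaining points $\pr\,x=q_0,\dots,q_n=\pr\,y$ with $n$ uniformly bounded. Let $y_i$ be the last point of $[x,y]$ projecting to $q_i$, so that $y_n=y$. Let $x_0=x$, and let $x_{i+1}$ be the first point after $y_i$ projecting to $q_{i+1}$.

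By Step~1(a), we have $\lambda_T(x_i)\approx\lambda_T(y_i)$. Since $T$ is a tree, $[y_i,x_{i+1}]$ projects into $[q_i,q_{i+1}]$, which lies in an open star. So $\lambda_T(y_i)\approx\lambda_T(x_{i+1})$ by Steps~1(b) and~2. Combining these $2n+1$ estimates gives $\lambda_T(x)\approx\lambda_T(y)$.

\smallskip\noindent\textbf{Step 4:} \emph{The second assertion.}

The segment $(p,x]$ avoids $T$, and $\omega_p$ is constant on it. By Step~3, we may assume that $x$ is as close to $p$ as we like. If $p$ is a vertex, Step~2 applies. Otherwise $x$ lies in a triangle of some $K_h$, and $\pr\,x$ is the foot of the perpendicular from $x$ to the edge containing $p$. Then $\lambda_T(x)=\psi_T(h)=\omega_p(x)$.
\end{proof}

\section{The hierarchical structure}\label{sec:structure}

\subsection{Domains and projections}
The set $\mathfrak S$ consists of a maximal domain $S$ and, for each stratum $c$, two domains $B_c$ and $L_c$ which lie \textbf{over} $c$. The other relations are
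\[
L_c\perp B_c\ \text{ for all }c,\qquad L_c\perp L_{c'}\ \text{ and }\ L_c\pnest B_{c'}\ \text{ for incident }c,c'.
\]
All remaining pairs are transverse. The graph $\C S$ has vertex set $A$, with distinct elements adjacent if they lie in a common product region, and $\pi_S$ is the identity. The other spaces and projections are:
\[
\begin{array}{c|cccc}
U & B_v & L_v & B_T & L_T\\\hline
\C U & F_v & \Lambda_v & T & \R\\
\pi_U & \theta_v\circ\log_v & \phi_v\circ\log_v & \pr_T & \lambda_T
\end{array}
\]
These four kinds of spaces are uniformly hyperbolic. If $U$ lies over $c$, then $\pi_U$ is defined on all of $D-c$, and in particular on $A$. If $h\langle a\rangle\in T$, then the edge $[h,h\langle a\rangle]$ is perpendicular to $T$, so
\begin{equation}\label{eq:PT}
\pi_{B_T}(h)=h\langle a\rangle,\qquad\pi_{L_T}(h)=\psi_T(h).
\end{equation}
The next proposition combines (F1), Lemmas~\ref{lem:link} and~\ref{lem:contract}, and Proposition~\ref{prop:winding}.

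\begin{prop}\label{prop:key}\leavevmode
\begin{enumerate}
\item If $U$ lies over $c$, then $\pi_U$ has uniformly bounded image on each convex subset of $D-c$.
\item Let $v\in T$ be dihedral, let $x\in D-\{v\}$, and put $\bar x=\pi_{B_v}(x)$. If $\bar x\ne T$, then $\pi_{B_T}(x)\approx v$ and $\pi_{L_T}(x)\approx\log_T\bar x$.\qed
\end{enumerate}
\end{prop}

\subsection{Relative projections}

\begin{lemma}\label{lem:rho}
Let $c$ be a stratum, and let $U$ be a domain over $c'$ that is nested in neither $B_c$ nor $L_c$. Then $\pi_U(P_c)$ is uniformly bounded. More precisely, if $c\cap c'=\emptyset$ then $\pi_U(P_c)\approx\pi_U(c)$. Otherwise, we have one of
\[
\pi_{B_T}(P_v)\approx v,\qquad\pi_{B_v}(P_T)\approx T,\qquad\pi_{B_T}(P_{T'})\approx v,\qquad\pi_{L_T}(P_{T'})\approx\log_TT',
\]
where $v$ is the intersection point of $c$ and $c'$, and $T\ne T'$ are trees containing it.
\end{lemma}

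\begin{proof}
Each $g\in P_c$ is joined by an edge to some $z\in c$, which we take to be cyclic if $c$ is a tree. If $z\notin c'$, then $\pi_U(g)\approx\pi_U(z)$ by Proposition~\ref{prop:key}(1). This settles the disjoint case, since $c$ is convex.

If $c$ is a tree meeting $c'$ at $v$, then again $z\notin c'$, and $\pi_{B_v}(z)$ is the vertex of $F_v$ corresponding to $c$. Together with Proposition~\ref{prop:key}(2), this gives the last three estimates. The first holds because $\pr_T$ is $1$--Lipschitz.
\end{proof}

\begin{defn}
If $V$ lies over $c$, and $V\pnest U$ or $V\pitchfork U$, we set $\rho^V_U=\pi_U(P_c)$.
\end{defn}

These sets are uniformly bounded: either $U=S$ and the diameter is $1$, or Lemma~\ref{lem:rho} applies.

\subsection{The maximal space}

\begin{lemma}\label{lem:top}
The graph $\C S$ is connected and hyperbolic. If a geodesic $[g,h]$ of $D$, with $g,h\in A$, meets a stratum $c$, then every geodesic of $\C S$ from $g$ to $h$ passes uniformly close to $P_c$.
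\end{lemma}

\begin{proof}
If $K_g$ and $K_h$ are distinct and intersect, then they share a cyclic or dihedral vertex, so $g$ and $h$ are adjacent in $\C S$. By (F3), the graph $\C S$ is connected, and chambers at bounded distance in $D$ give vertices at bounded distance in $\C S$.

Let $\mathcal L(g,h)$ be the subgraph spanned by those $k$ for which $K_k$ meets $[g,h]$. It is connected, and these subgraphs form slim triangles because $D$ is hyperbolic. If $g,h\in P_c$, then $[g,h]$ stays uniformly close to the convex set $c$, so $\mathcal L(g,h)$ stays uniformly close to $P_c$, which has diameter $1$. Hence Proposition~\ref{prop:guess} applies. Finally, if $[g,h]$ meets $c$, then $\mathcal L(g,h)$ meets $P_c$.
\end{proof}

\section{Obtaining hierarchical hyperbolicity}\label{sec:axioms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the conditions of Definition~\ref{def:HHG}, taking $E$ larger than all the uniform constants that appear. When a dihedral vertex $v$ is fixed, we write $\bar g=\pi_{B_v}(g)$.

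\medskip\noindent\textbf{Relations.}
Chains have at most three elements. The domains orthogonal to $L_c$ are exactly those nested in $B_c$, and the only domain orthogonal to $B_c$ is $L_c$. This shows that orthogonality passes to nested domains, and provides the containers in $S$. No two domains nested in $B_c$ are orthogonal, since two strata incident to $c$ are of the same kind. So no other containers are needed.

\medskip\noindent\textbf{Equivariance.}
There are finitely many orbits of strata. An element $g\in A$ acts on $\C S$, and gives natural isometries $F_v\to F_{gv}$, $\Lambda_v\to\Lambda_{gv}$ and $T\to gT$. By the uniqueness in Lemma~\ref{lem:psi}, there is a unique translation $\C L_T\to\C L_{gT}$ taking $\psi_T(h)$ to $\psi_{gT}(gh)$ for all $h\in P_T$. These maps are compatible with multiplication, and with the definitions of $\pi_U$ and $\rho^V_U$.

\medskip\noindent\textbf{Projections.}
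Let $a$ be a standard generator, and let $T$ be the tree containing $g\langle a\rangle$. The elements $g$ and $ga$ are adjacent in $\C S$. They are joined in $D$ by two edges through $g\langle a\rangle$, which avoid every stratum except $T$. So $\pi_U(g)\approx\pi_U(ga)$ for all $U$, by Proposition~\ref{prop:key}(1) and \eqref{eq:PT}. Coarse surjectivity is part of the next item.

\medskip\noindent\textbf{Partial realisation.}
The maximal orthogonal families are $\{S\}$, $\{B_c,L_c\}$, and $\{L_v,L_T\}$ with $v\in T$. The first is trivial. For the others, it suffices to realise the given coordinates by an element of $P_c$ or $P_v\cap P_T$, since the conditions involving $\rho$ then hold by definition.
\begin{itemize}
\item For $\{B_T,L_T\}$, choose $h\langle a\rangle\in T$ near the given point of $T$, then replace $h$ by a suitable $ha^i$, using \eqref{eq:PT}.
\item For $\{B_v,L_v\}$, choose $h\in P_v$ with $he$ near the given point of $F_v$, then replace $h$ by a suitable $h\Delta^k$. This preserves $he$, and the points $h\Delta^kq_a$ are uniformly dense in $\Lambda_v$.
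\item For $\{L_v,L_T\}$, choose a coset adjacent to $v$ in $T$, and an element $h$ of it with the required value of $\psi_T$, up to rounding. Then replace $h$ by a suitable $h\Delta^k$, which preserves $\psi_T$.
\end{itemize}

\medskip\noindent\textbf{Consistency.}
Let $U\pitchfork V$ lie over $c$ and $c'$, so that $c\ne c'$, and let $g\in A$.

\emph{Case 1: $c\cap c'=\emptyset$.} Follow a geodesic from $g$ until it first meets $c\cup c'$. By symmetry, we may assume that it ends in $c'$, and so avoids $c$. Then $\pi_U(g)\approx\pi_U(c')\approx\rho^V_U$, by Proposition~\ref{prop:key}(1) and Lemma~\ref{lem:rho}.

\emph{Case 2: $c=T$ and $c'=T'$ meet at $v$.} Argue in the same way in $F_v$. By symmetry, we may assume that $[\bar g,T']$ avoids the vertex $T$. Proposition~\ref{prop:key}(2) gives $\pi_{B_T}(g)\approx v$ and $\pi_{L_T}(g)\approx\log_T\bar g\approx\log_TT'$. So $\pi_U(g)\approx\rho^V_U$ by Lemma~\ref{lem:rho}.

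\emph{Case 3: $c$ and $c'$ are incident.} Then $\{U,V\}=\{B_v,B_T\}$. Either $\bar g=T\approx\rho^{B_T}_{B_v}$, or $\pi_{B_T}(g)\approx v\approx\rho^{B_v}_{B_T}$.

Finally, if $U\pnest V\ne S$, then $U$ and $V$ lie over incident strata. Their product regions intersect, and hence so do $\rho^U_W$ and $\rho^V_W$.

\medskip\noindent\textbf{Bounded geodesic image and large links.}
Suppose that $U\pnest W$ and that $\dist_U(g,h)$ is large.

\emph{Case 1: $W=B_v$ and $U=L_T$.} The vertex $T$ lies on $[\bar g,\bar h]$, for otherwise Proposition~\ref{prop:key}(2) would give
\[
\pi_{L_T}(g)\approx\log_T\bar g\approx\log_T\bar h\approx\pi_{L_T}(h).
\]
Since $\rho^U_W\approx T$, this is (VI). For (VII), take the domains $L_T$ given by the vertices on $[\bar g,\bar h]$. Their number is linearly bounded in terms of $\dist_W(g,h)$.

\emph{Case 2: $W=B_T$ and $U=L_v$.} By Proposition~\ref{prop:key}(1), the vertex $v$ lies on the segment $[g,h]\cap T$. By Lemma~\ref{lem:contract}, this segment lies uniformly close to $[\pr_Tg,\pr_Th]$. Since $\rho^U_W\approx v$, this is (VI). For (VII), take the domains $L_v$ given by the dihedral vertices on this segment.

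\emph{Case 3: $W=S$ and $U$ lies over $c$.} By Proposition~\ref{prop:key}(1), the geodesic $[g,h]$ meets $c$, so (VI) follows from Lemma~\ref{lem:top}.

For (VII), let $g=g_0,\dots,g_n=h$ be a geodesic of $\C S$, and choose strata $c_i$ with $g_{i-1},g_i\in P_{c_i}$. Take the $2n$ domains $B_{c_i},L_{c_i}$, and suppose that $U$ is nested in none of them. By Lemma~\ref{lem:rho}, we have $\pi_U(g_{i-1})\approx\pi_U(g_i)$ for all $i$. Since $P_c$ has diameter $1$, we can delete a subpath of uniformly bounded length so that the remaining pieces, at most two, stay far from $P_c$. By (VI), the ends of each piece are uniformly close in $\C U$. So are the ends of the deleted subpath, and therefore $\dist_U(g,h)$ is uniformly bounded.

\medskip\noindent\textbf{Uniqueness.}
By equivariance, it suffices to show that, for each $\kappa$, the set
\[
X=\{g\in A:\dist_U(1,g)\le\kappa\text{ for all }U\in\mathfrak S\}
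\]
is finite. We apply Lemma~\ref{lem:finite}.

First, $X$ is bounded in $D$. Given $g\in X$, choose $g_i$ and $c_i$ as above for a geodesic of $\C S$ from $1$ to $g$, so that $n\le\kappa$. Each $[g_{i-1},g_i]$ stays uniformly close to $c_i$. As $D$ is hyperbolic, $[1,g]$ lies in the $R$--neighbourhood of $c_1\cup\dots\cup c_n$ for some $R=R(\kappa)$. The part of $[1,g]$ within $R$ of $c_i$ has diameter at most $2R$ if $c_i$ is a vertex, and at most $2R+\operatorname{diam}\pr_T[1,g]$ if $c_i=T$. By Lemma~\ref{lem:contract}, the last term is at most $\kappa$ plus a uniform constant. This bounds the length of $[1,g]$.

Now fix an open cell $\sigma$ of $D$, and consider the geodesics $[p,g]$ with $p\in\sigma$ and $g\in X$. If $\sigma$ lies in no stratum, then it is a face of only finitely many cells. Two cases remain.

Suppose that $\sigma$ is a cyclic vertex or an edge of a tree $T$. Only finitely many cells of $T$ contain $\sigma$. If $[p,g]$ does not enter one of them, then it begins in a chamber $K_h$, with $h$ in the cyclic coset determined by $\sigma$. By Proposition~\ref{prop:winding}, we have $\psi_T(h)\approx\pi_{L_T}(g)$. Since $\pi_{L_T}(X)$ is bounded, there are finitely many possibilities for $h$.

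Suppose that $\sigma=v$ is dihedral. The set $\bar X=\pi_{B_v}(X)$ is bounded in $F_v$, which is locally finite away from its vertices. At a vertex $T$, the directions $\log_T\bar g\approx\pi_{L_T}(g)$, for $\bar g\ne T$, lie in a bounded part of a line. So Lemma~\ref{lem:finite}, applied in $F_v$, shows that $\bar X$ is covered by finitely many edges $h_1e,\dots,h_je$. By Lemma~\ref{lem:link}, each $\log_vg$ lies in some arc $I_{h_i\Delta^k}$. Then $\pi_{L_v}(g)\approx h_i\Delta^kq_a$. Since $\pi_{L_v}(X)$ is bounded and $\Delta$ translates non-trivially, there are finitely many possibilities for $k$.

In every case the geodesics enter finitely many cells. By Lemma~\ref{lem:finite}, the set of vertices $X$ is finite. This completes the proof.
\end{proof}

\end{document}
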